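\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Gcut}{\mathrm{GCut}}
\newcommand{\Marg}{\mathrm{Marg}}
\newcommand{\conv}{\mathrm{conv}}

\title{Generalized Cut Polytopes via Characters and Circulations}
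\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coons, Cummings, Hollering and Maraj showed that the marginal polytope of a binary hierarchical model is isomorphic to a full-dimensional generalized cut polytope, and determined the facets of this polytope for several families of simplicial complexes. We give short, self-contained proofs of their isomorphism theorem and of their three facet theorems. The isomorphism follows from a dimension count. For a complex with at most two minimal non-faces, the valid inequalities are the nonnegative circulations of a digraph, and Fourier inversion gives every facet in closed form. The recursion for the Alexander dual of two disjoint simplices, which has the longest of the original proofs, then amounts to the linearity of this formula.
\end{abstract}

\maketitle

\section{Introduction}

A binary hierarchical model describes $n$ binary random variables whose interactions are recorded by a simplicial complex $\D$. The possible $\D$-marginals of a distribution form the \emph{marginal polytope}. Its facets matter in statistics because the maximum likelihood estimate exists exactly when the observed marginals avoid all of them \cite{FR}. One therefore wants an $\cH$-representation, that is, a description of the polytope by linear inequalities.

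Coons, Cummings, Hollering and Maraj \cite{CCHM} approach this problem through the \emph{generalized cut polytope}. They prove that it is isomorphic to the marginal and correlation polytopes and find its dimension \cite[Theorem~3.5]{CCHM}. They then determine its facets for turtle complexes, for cones, and for the Alexander dual $D_{m,n}$ of two disjoint simplices \cite[Theorems~4.3, 5.2 and~6.6]{CCHM}. The last theorem takes the most work. Its proof combines Gale duality, an oriented matroid found by Bernstein and O'Neill \cite{BO}, the switching operation of \cite{DL}, and an induction on the length of a cycle. The inductive step needs a correction term, which is evaluated by counting cosets over $\mathbb{F}_2$ in one generic case and eight special ones. We know of no other derivation of these inequalities.

The isomorphism theorem has an earlier history. The dimension was computed by Ho\c{s}ten and Sullivant \cite[Theorem~2.6]{HS}. The generalized cut polytope appears in work of Kahle, Wenzel and Ay \cite[Section~3]{KWA}. They observe, leaving the verification to the reader, that the coordinate functions of each of the three polytopes generate the same space together with the constants. This is the simplest earlier argument that we know.

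In this paper we prove all four theorems from the definitions. Our proof of the isomorphism uses the same functions as \cite{KWA}, but does not have to show that their spans agree. Two one-way maps and one linear independence suffice, and nothing is inverted. That saving is modest, since the earlier argument is already short. The saving for the facet theorems is much larger. We start from the values that an inequality takes at the vertices and solve for its coefficients. This gives one closed formula for all facets of $D_{m,n}$, with no Gale duality, oriented matroids, switching, induction or case analysis. The same formula covers the turtle complexes.

Several ingredients are known, although we prove what we use. The linear conditions in Lemma~\ref{lem:slack} are those of Bernstein and Sullivant \cite[Proposition~3.6]{BS}, and Kahle \cite[Section~2.1]{Kahle} obtains the same alternating sums from characters. The digraph for $D_{m,n}$ comes from \cite{BO}, and its cycles index the facets already in \cite{CCHM}. Viewing valid inequalities as nonnegative functions on the cube is classical for cut polytopes (see \cite{BL,DL}), and Werner and Wolf \cite{WW} use the Fourier transform on the cube to write down Bell inequalities. Our contribution is the direct argument assembled from these ideas, and the resulting formula in Theorem~\ref{thm:cycles}.

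Section~2 fixes notation. Section~3 proves the isomorphism theorem and the one lemma that we need. Section~4 derives the closed formula. Sections~5 and~6 recover the three facet theorems of \cite{CCHM} in their original form.

\section{Preliminaries}

In this section we define the three polytopes and recall two elementary facts. Throughout, $\D$ is a simplicial complex on $[n]$, so $\emptyset\in\D\subset 2^{[n]}$ and $\D$ is closed under taking subsets. We write $\Db=\D\setminus\{\emptyset\}$. The indicator function of a family $C\subset 2^{[n]}$ is $\one_C$. Two polytopes are \emph{isomorphic} if there is an affine bijection between them.

\begin{defn}
For $S\subset[n]$, let $s_i=1$ if $i\in S$ and $s_i=0$ otherwise. For $H\subset F\subset[n]$ and $G\subset[n]$, put
\[
u^S_{(H,F)}=\prod_{i\in H}s_i\prod_{i\in F\setminus H}(1-s_i),\qquad
v^S_G=\prod_{i\in G}s_i,\qquad
d^S_G=\frac{1-(-1)^{\#(G\cap S)}}{2}.
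\]
These are the indicators of the conditions $S\cap F=H$, $G\subset S$, and $\#(G\cap S)$ odd. The vector $\bu^S$ has a coordinate for each pair $(H,F)$ with $F$ a maximal face of $\D$. The vectors $\bv^S$ and $\bd^S$ have a coordinate for each $G\in\Db$. The \emph{binary marginal}, \emph{correlation} and \emph{generalized cut polytopes} are
\[
\Marg(\D)=\conv\{\bu^S\},\qquad \Corr(\D)=\conv\{\bv^S\},\qquad \Gcut(\D)=\conv\{\bd^S\},
\]
where $S$ ranges over all subsets of $[n]$.
\end{defn}

The \emph{character} of $F\subset[n]$ is the function $\chi_F(S)=(-1)^{\#(F\cap S)}=1-2d^S_F$. If $i\in F\triangle G$, then replacing $S$ by $S\triangle\{i\}$ changes the sign of $\chi_F(S)\chi_G(S)$. So the $2^n$ characters are an orthogonal basis of the real functions on $2^{[n]}$. In particular, the constant $1$ and the functions $S\mapsto d^S_F$ with $F\neq\emptyset$ are linearly independent, and every function $f$ satisfies
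\begin{equation}\label{eq:inversion}
f=2^{-n}\sum_{F\subset[n]}\hat f(F)\chi_F,\qquad\text{where}\quad \hat f(F)=\sum_{S\subset[n]}\chi_F(S)f(S).
\end{equation}

\begin{defn}
The \emph{slack vector} of an inequality $\ba\cdot\bx\le c$ on $\R^{\Db}$, valid or not, is the function $f(S)=c-\ba\cdot\bd^S$ on $2^{[n]}$.
\end{defn}

The inequality is valid for $\Gcut(\D)$ exactly when $f\ge0$. It then defines the face $\conv\{\bd^S\mid f(S)=0\}$, which is proper (possibly empty) exactly when $f\neq0$. Since the facets of a polytope are its maximal proper faces, we have the following.

\begin{obs}\label{obs:minimal}
The facet-defining inequalities of $\Gcut(\D)$ are those whose slack vectors are nonzero, nonnegative, and of inclusion-minimal support among all such slack vectors. We call this support the \emph{co-facet}.
\end{obs}

\section{The Generalized Cut Polytope}

This section treats an arbitrary complex $\D$. We first compare the three polytopes, and then determine all slack vectors.

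\subsection{The Isomorphism Theorem}

\begin{thm}[{\cite[Theorem~3.5]{CCHM}}]\label{thm:iso}
The polytopes $\Corr(\D)$, $\Marg(\D)$ and $\Gcut(\D)$ are isomorphic, by maps with $\bv^S\mapsto\bu^S\mapsto\bd^S$, and have dimension $\#\Db$.
\end{thm}

\begin{proof}
Multiplying out the product that defines $u^S_{(H,F)}$ expresses $\bu^S$ as a fixed affine function of $\bv^S$. If $F$ is a maximal face containing $G$, then $d^S_G=\sum_{H\subset F}d^H_G\,u^S_{(H,F)}$, because only $H=S\cap F$ contributes. So there are affine surjections $\Corr(\D)\to\Marg(\D)\to\Gcut(\D)$. No hyperplane contains $\Gcut(\D)$, since $1$ and the functions $S\mapsto d^S_G$ are linearly independent. As $\Corr(\D)\subset\R^{\Db}$, we get
\[
\#\Db\ \ge\ \dim\Corr(\D)\ \ge\ \dim\Marg(\D)\ \ge\ \dim\Gcut(\D)\ =\ \#\Db .
\]
Thus both surjections preserve dimension, and so they are bijections.
\end{proof}

\begin{rmk}
Expanding $1-2d^S_F=\prod_{i\in F}(1-2s_i)$ gives $d^S_F=\sum_{\emptyset\neq H\subset F}(-2)^{\#H-1}v^S_H$. So the composite of our two maps is the generalized covariance map of \cite[Definition~3.1]{CCHM}.
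\end{rmk}

\subsection{Slack Vectors}

Let $\cN$ be a family of subsets of $[n]$ whose supersets are exactly the non-faces of $\D$. For instance, $\cN$ may consist of the minimal non-faces.

\begin{lemma}\label{lem:slack}
A function $f\colon 2^{[n]}\to\R$ is a slack vector if and only if
\begin{equation}\label{eq:balance}
\partial_Nf(B):=\sum_{S:\ S\setminus N=B}(-1)^{\#S}f(S)=0\qquad\text{for all } N\in\cN \text{ and } B\subset[n]\setminus N.
\end{equation}
In that case, the unique inequality with slack vector $f$ is
\begin{equation}\label{eq:ineq}
2^{1-n}\sum_{F\in\Db}\hat f(F)\,x_F\le f(\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $\chi_F(S)=1-2d^S_F$ in \eqref{eq:inversion} gives
\[
f(S)=f(\emptyset)-2^{1-n}\sum_{\emptyset\neq F\subset[n]}\hat f(F)\,d^S_F .
\]
Such an expansion is unique by linear independence. So $f$ is a slack vector exactly when $\hat f$ vanishes on the non-faces, and its inequality is then \eqref{eq:ineq}.

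The supersets of $N\in\cN$ are the sets $F=[n]\setminus E$ with $E\subset[n]\setminus N$. For these we have $\chi_F(S)=(-1)^{\#S}\chi_E(S\setminus N)$, and hence
\[
\hat f(F)=\sum_{B\subset[n]\setminus N}\chi_E(B)\,\partial_Nf(B).
\]
The $\chi_E$ are a basis of the functions on $2^{[n]\setminus N}$, so these sums all vanish exactly when $\partial_Nf=0$.
\end{proof}

\section{$\cH$-Representation for Complexes with at Most Two Minimal Non-Faces}

In this section we take $\cN=\{M,N\}$, where $M,N\subset[n]$ are nonempty and may overlap or coincide. The equations \eqref{eq:balance} then express conservation of flow in a digraph.

\begin{defn}
Let $\D(M,N)$ be the complex of all subsets of $[n]$ that contain neither $M$ nor $N$. The bipartite digraph $G(M,N)$ has a \emph{left node} for each subset of $[n]\setminus N$ and a \emph{right node} for each subset of $[n]\setminus M$. Its edges are the sets $S\subset[n]$. The edge $S$ joins the left node $S\setminus N$ to the right node $S\setminus M$. It points to the right if $\#S$ is even and to the left if $\#S$ is odd.
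\end{defn}

A \emph{circulation} is a real function on the edges whose inflow equals its outflow at each node. A directed cycle has no repeated node, may have length $2$, and is identified with its set of edges.

\begin{thm}\label{thm:cycles}
The co-facets of $\Gcut(\D(M,N))$ are exactly the directed cycles of $G(M,N)$. The facet-defining inequality for the cycle $C$ is
\begin{equation}\label{eq:cycle}
\bq^C\cdot\bx\le 2^{n-3}\,\one_C(\emptyset),\qquad\text{where}\quad q^C_F=\frac14\sum_{S\in C}(-1)^{\#(F\cap S)},
\end{equation}
and its slack vector is $2^{n-3}\one_C$.
\end{thm}

\begin{proof}
The number $\partial_Nf(B)$ is the net outflow of $f$ at the left node $B$, and $\partial_Mf(B)$ is its net inflow at the right node $B$. So by Lemma~\ref{lem:slack}, the slack vectors are the circulations.

The support of a nonzero nonnegative circulation contains a directed cycle: follow edges of positive flow until a node repeats. Conversely, $\one_C$ is a circulation for each directed cycle $C$, and no directed cycle properly contains another. So the minimal supports in Observation~\ref{obs:minimal} are the directed cycles. Finally, \eqref{eq:cycle} is \eqref{eq:ineq} for $f=2^{n-3}\one_C$.
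\end{proof}

The polytope is full-dimensional, so the inequalities \eqref{eq:cycle} form a complete $\cH$-representation.

\begin{ex}\label{ex:square}
Let $n=4$, $M=\{1,2\}$ and $N=\{3,4\}$. Omitting set brackets, the maximal faces of $\D(M,N)$ are $13$, $14$, $23$ and $24$. The edges
\[
\emptyset,\ 1,\ 14,\ 124,\ 1234,\ 234,\ 23,\ 3
\]
form a directed cycle in this order. Each singleton has odd intersection with four of these eight sets. The face $13$ has odd intersection with six of them, and each of $14$, $23$, $24$ with two. So \eqref{eq:cycle} reads $-x_{13}+x_{14}+x_{23}+x_{24}\le2$, which is the facet obtained recursively in \cite[Example~6.9]{CCHM}.
\end{ex}

\section{$\cH$-Representation for the Alexander Dual of Two Disjoint Simplices}

In this section the ground set is $[m]\sqcup[n]$, and $M$ and $N$ are its two parts. Then $\D(M,N)$ is the complex
\[
D_{m,n}=\{A\sqcup B\mid A\subsetneq[m],\ B\subsetneq[n]\},
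\]
and $G(M,N)$ is the digraph $G_2^{m,n}$ of \cite{BO,CCHM}. Its edge $A\sqcup B$ points from $A$ to $B$ if $\#A$ and $\#B$ have the same parity, and from $B$ to $A$ otherwise. Theorem~\ref{thm:cycles}, with $m+n$ in place of $n$, already lists all facets of $\Gcut(D_{m,n})$. We now read off the recursive description given in \cite{CCHM}.

\begin{defn}\label{def:glue}
Let $C_1$ and $C_2$ be node-disjoint directed cycles of $G_2^{m,n}$. For $i=1,2$, let $A_i\to B_i$ be an edge of $C_i$ with $A_i\subset[m]$ and $B_i\subset[n]$, where the sizes of all four sets have the same parity. Write $S_{ij}=A_i\sqcup B_j$. \emph{Gluing} $C_1$ and $C_2$ along these edges produces the directed cycle
\[
C=\bigl((C_1\cup C_2)\setminus\{S_{11},S_{22}\}\bigr)\cup\{S_{12},S_{21}\}.
\]
The \emph{correction term} $\ba$ is given by $a_F=-(d^{A_1}_F-d^{A_2}_F)(d^{B_1}_F-d^{B_2}_F)$.
\end{defn}

Thus $a_F=1$ if $(d_F^{A_1},d_F^{B_1},d_F^{A_2},d_F^{B_2})$ is $(1,0,0,1)$ or $(0,1,1,0)$, $a_F=-1$ if it is $(1,1,0,0)$ or $(0,0,1,1)$, and $a_F=0$ otherwise. These four patterns index the four sums that define $\ba$ in \cite{CCHM}.

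\begin{thm}[{\cite[Theorem~6.6]{CCHM}}]\label{thm:glue}
In the setting of Definition~\ref{def:glue}, let $\bq_i\cdot\bx\le c_i$ be the facet-defining inequality \eqref{eq:cycle} for $C_i$, so that $c_i\in\{0,2^{m+n-3}\}$. Then the facet-defining inequality for $C$ is
\[
(\bq_1+\bq_2+\ba)\cdot\bx\le c,\qquad\text{where}\quad c=2^{m+n-3}\,\one_C(\emptyset).
\]
At every $\bd^S$ the left side equals $c$ or $c-2^{m+n-3}$. If $c_2=0$ and no $S_{ij}$ is empty, then $c=c_1$.
\end{thm}

\begin{proof}
The sum in \eqref{eq:cycle} is additive over edges, and $\chi_F(S_{ij})=\chi_F(A_i)\chi_F(B_j)$. Hence
\begin{align*}
q^C_F-q^{C_1}_F-q^{C_2}_F
&=\tfrac14\bigl(\chi_F(S_{12})+\chi_F(S_{21})-\chi_F(S_{11})-\chi_F(S_{22})\bigr)\\
&=-\tfrac14\bigl(\chi_F(A_1)-\chi_F(A_2)\bigr)\bigl(\chi_F(B_1)-\chi_F(B_2)\bigr)=a_F .
\end{align*}
The first two claims now follow from Theorem~\ref{thm:cycles}. Under the last hypothesis, the edge $\emptyset$ is not in $C_2$ and is neither removed nor inserted. So it lies in $C$ exactly when it lies in $C_1$.
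\end{proof}

\begin{rmk}
The statement in \cite{CCHM} takes $c_2=0$ and has right side $c_1$. Its proof relies on \cite[Proposition~6.8]{CCHM}, which assumes that the $A_i$ and $B_j$ are nonempty. Some such assumption is needed. In Example~\ref{ex:square}, glue $C_1=\{\emptyset,1,13,3\}$ and $C_2=\{1234,234,24,124\}$ along $\emptyset$ and $1234$. The resulting facet contains the origin $\bd^\emptyset$, although $c_1=2$. Theorem~\ref{thm:glue} covers these gluings as well.
\end{rmk}

\begin{rmk}
Gluings with $c_2=0$ and all $S_{ij}$ nonempty suffice to build every directed cycle from $4$-cycles. Indeed, the nodes of a directed cycle run periodically through four types: left odd, right odd, left even, right even. So a cycle of length greater than $4$ has two edges $A_1\to B_2$ and $A_2\to B_1$ between odd sets. Replacing them by $A_1\to B_1$ and $A_2\to B_2$ splits it into two cycles, which we number so that $\emptyset\notin C_2$.

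A $4$-cycle has the form $C=\{I,\,I\triangle O,\,I\triangle U,\,I\triangle O\triangle U\}$ with $O\subset[m]$ and $U\subset[n]$ of odd size. For it, \eqref{eq:cycle} factors as $q^C_F=\chi_F(I)(1-d^O_F)(1-d^U_F)$. This is the base case of the recursion, \cite[Lemma~6.3 and Remark~6.4]{CCHM}.
\end{rmk}

\section{$\cH$-Representations for Turtle Complexes and Cones}

In this section we deduce the other two facet theorems of \cite{CCHM}. The first is phrased in terms of switching.

\begin{defn}
The \emph{switching} of $\ba\cdot\bx\le c$ by $I\subset[n]$ is the inequality $\sum_{F\in\Db}\chi_F(I)a_Fx_F\le c-\ba\cdot\bd^I$. For $1\le k\le n$, the \emph{turtle complex} $\mathbb{T}^k_n$ has the maximal faces $[n]\setminus\{i\}$ with $i\in[k]$.
\end{defn}

Since $d^{S\triangle I}_F=d^I_F+\chi_F(I)d^S_F$, switching by $I$ turns a slack vector $f$ into $S\mapsto f(S\triangle I)$.

\begin{cor}[{\cite[Theorem~4.3]{CCHM}}]
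The facets of $\Gcut(\mathbb{T}^k_n)$ are defined by the switchings, by sets $I\subset[n]$ of even size, of the inequalities
\[
\sum_{\substack{\emptyset\neq F\in\mathbb{T}^k_n\\ \#(F\cap S)\text{ even}}}x_F\le2^{n-2},\qquad S\subset[k],\quad \#S\text{ odd}.
\]
\end{cor}

\begin{proof}
We have $\mathbb{T}^k_n=\D([k],[k])$. Each edge $T$ of $G([k],[k])$ joins the two copies of $T\setminus[k]$. So the directed cycles are the pairs $\{I,I\triangle S\}$ with $I$ and $S$ as in the statement. The displayed inequality is twice \eqref{eq:cycle} for the cycle $\{\emptyset,S\}$, and switching by $I$ moves its co-facet to $\{I,I\triangle S\}$.
\end{proof}

\begin{defn}
The \emph{cone} over $\D$ is the complex $\cC(\D)=\D\cup\{F\cup\{\ell\}\mid F\in\D\}$ on $[n]\cup\{\ell\}$, where $\ell\notin[n]$. We write the coordinates of $\Gcut(\cC(\D))$ as $(\bx,\bx',x_{\{\ell\}})$, with $x'_F=x_{F\cup\{\ell\}}$ for $F\in\Db$.
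\end{defn}

Let $\one$ be the all-ones vector. The average of the $\bd^S$ is $\frac12\one$, so the slack vector of $\ba\cdot\bx\le c$ has average $c-\frac12\ba\cdot\one$. For a facet this is positive, and we may scale the inequality so that $2c-\ba\cdot\one=1$. This scaling is not stated in \cite{CCHM}, but the formula given there requires it.

\begin{cor}[{\cite[Theorem~5.2]{CCHM}}]
Let $\ba\cdot\bx\le c$ range over the facet-defining inequalities of $\Gcut(\D)$, scaled so that $2c-\ba\cdot\one=1$. Then the facets of $\Gcut(\cC(\D))$ are defined by
\[
\ba\cdot\bx+\ba\cdot\bx'+x_{\{\ell\}}\le2c
\qquad\text{and}\qquad
\ba\cdot\bx-\ba\cdot\bx'-x_{\{\ell\}}\le0 .
\]
\end{cor}

\begin{proof}
View a function $g$ on $2^{[n]\cup\{\ell\}}$ as the pair of functions $S\mapsto g(S)$ and $S\mapsto g(S\cup\{\ell\})$ on $2^{[n]}$. The complexes $\cC(\D)$ and $\D$ have the same minimal non-faces, none of which contains $\ell$. So by Lemma~\ref{lem:slack}, the slack vectors for $\cC(\D)$ are the pairs of slack vectors for $\D$. By Observation~\ref{obs:minimal}, the facets correspond to the pairs $(f,0)$ and $(0,f)$, where $f$ is the slack vector of a facet $\ba\cdot\bx\le c$ of $\Gcut(\D)$. The sets $S$ and $S\cup\{\ell\}$ give the vertices $(\bd^S,\bd^S,0)$ and $(\bd^S,\one-\bd^S,1)$. Substituting these shows that the two displayed inequalities have slack vectors $(2f,0)$ and $(0,2f)$.
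\end{proof}

\end{document}
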